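\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathcal{P}_0}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{THE SQUARE ROOT OF THE POISSON KERNEL: A STRONG TYPE INEQUALITY
FOR GENERAL APPROACH REGIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katkovskaya and Krotov proved that the maximal operator for convolution
with the square root of the Poisson kernel, taken over domains of
logarithmic contact with the boundary, is bounded in $L^p$, $p>1$.
We prove this inequality for approach regions of arbitrary shape whose
cross-sections satisfy a summability condition with exponent
$\min(p,p')$. For the weak type inequality the exponent is $p'$.

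Both conditions are exact: whenever a regular majorant for the
cross-sections violates one of them, there is a rotation invariant
counterexample in the disc. The admissible regions can contain sequences
of any order of tangency. For every $p\in(1,\infty)$ there are also
regions of weak but not strong type. The strong type inequality extends
to a class of general approximate identities.
\end{abstract}

\section{Introduction}

Denote by
\[
P(z,\theta)=\frac1{2\pi}\cdot\frac{1-|z|^2}{|z-e^{i\theta}|^2}
\]
the Poisson kernel of the unit disc. By Fatou's theorem, Poisson
integrals of integrable functions have nontangential limits almost
everywhere. Littlewood \cite{Li} showed that the angles cannot be replaced
by rotations of a tangential curve. Nagel and Stein \cite{NS} discovered
that they can nevertheless be replaced by certain regions containing
arbitrarily tangential sequences: what matters is the size of the
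cross-sections of the region. See \cite{Su} for spaces of homogeneous type.

Sj\"ogren \cite{Sj1} considered the quotients
\begin{equation}\label{eqDisc}
\int_{-\pi}^{\pi}P(z,\theta)^{1/2}f(\theta)\,d\theta\Big/
\int_{-\pi}^{\pi}P(z,\theta)^{1/2}\,d\theta,
\end{equation}
whose numerators are eigenfunctions of the hyperbolic Laplacian at the
edge of its spectrum. For $f\in L^p$ they tend to $f(\varphi)$, for almost
every $\varphi$, within the tangential domains\footnote{Throughout,
$\log=\log_2$, $p'=p/(p-1)$, and $a>0$ is fixed. The letter $c$ stands for
positive constants that may change from line to line, and $\asymp$ means
inequalities in both directions with such constants.}
\[
|z-e^{i\varphi}|<a(1-|z|)\Bigl(\log\frac2{1-|z|}\Bigr)^p .
\]
This is due to Sj\"ogren for $p=1$ and to R\"onning \cite{Ro} for
$1<p<\infty$. They proved weak type inequalities, and R\"onning showed that
the width of the domains cannot be increased. Bounded functions and Orlicz
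classes are treated in \cite{Sj2,Br}.

We work in the setting of Katkovskaya and Krotov \cite{KK}. Let $X$ be a
compact space with a quasimetric $d$,
$d(x,y)\le a_d[d(x,z)+d(z,y)]$, whose balls $B(x,r)$ form a base of the
topology. Assume that ${\rm diam}\,X\le1$ and that $\mu$ is a Borel measure
with $\mu(B(x,r))\asymp r^\gamma$ for $0<r\le1$, where $\gamma>0$. Put
\[
\PP f(y,t)=\Bigl(\log\frac2t\Bigr)^{-1}
\int_X\frac{f(z)}{(d(y,z)+t)^\gamma}\,d\mu(z),\qquad y\in X,\ 0<t\le1 .
\]
When $X$ is the circle and $t$ is the distance to it, this kernel is
comparable with that of (\ref{eqDisc}). Let $\LL_\delta u(x)$ be the
supremum of $|u|$ over the domain
\begin{equation}\label{eqLogDomain}
\{(y,t):\ d(x,y)<at(\log(2/t))^{\delta}\}.
\end{equation}
The main theorem of \cite{KK} is the strong type inequality
\begin{equation}\label{eqKK}
\|\LL_{p/\gamma}(\PP f)\|_{L^p_\mu}\le c\|f\|_{L^p_\mu},\qquad 1<p<\infty .
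\end{equation}

Later work has mainly generalized the kernel. Krotov and Smovzh \cite{KS}
obtained weighted tangential estimates for integral operators. Carlsson
\cite{Ca} and Safaryan \cite{Sa} proved tangential convergence for general
approximate identities, the latter through a weak type $(p,p)$ inequality.
Karagulyan, Katkovskaya and Krotov \cite{KKK} found exact convergence
domains for approximate identities on metric measure spaces. In this line
of work a domain is specified by its width, as in (\ref{eqLogDomain}).
Regions of general shape have been studied for potential spaces. Raposo
and Soria \cite{RS} characterized the good regions among those that are
closed under adding a tangential domain at each point, and Soria and
Svensson \cite{SS} showed that this hypothesis is a real restriction.

Here we extend (\ref{eqKK}) to regions on which no geometric hypothesis is
imposed, and determine exactly which regular bounds on their cross-sections
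imply the strong and the weak type inequality. To our knowledge, neither
question has been answered before for $\PP$.

An \emph{approach family} $\Omega$ assigns to each $x\in X$ an arbitrary set
$\Omega(x)\subset X\times(0,1]$. Its maximal operator and the \emph{shadow}
of a set $E\subset X\times(0,1]$ are
\[
\LL_\Omega u(x)=\sup_{\Omega(x)}|u|,\qquad
\Omega^{-1}(E)=\{x:\Omega(x)\cap E\ne\varnothing\}
\]
(with $\sup\varnothing=0$). Let $\nu$ be a finite Borel measure on $X$; the
main case is $\nu=\mu$. On non-measurable sets $\nu$ means outer measure,
and
\[
\|h\|_{L^p_\nu}^p=p\int_0^\infty\lambda^{p-1}\nu\{|h|>\lambda\}\,d\lambda,
\qquad
\|h\|_{L^{p,\infty}_\nu}^p=\sup_{\lambda>0}\lambda^p\nu\{|h|>\lambda\}.
\]
The \emph{profile} of $(\Omega,\nu)$ is the function of $\ell,L\ge1$
\[
H(\ell,L)=\sup_{y\in X,\ 2^{-L}\le r\le1}
r^{-\gamma}\,\nu\bigl(\Omega^{-1}(B(y,r)\times(0,2^{1-\ell}r])\bigr).
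\]
It is nonincreasing in $\ell$ and nondecreasing in $L$. For the rotations of
one region in the disc and Lebesgue measure, it essentially counts the arcs
of length $r$ needed to cover the projection of the part of the region
lying below the height $2^{1-\ell}r$. Finally, put
\begin{equation}\label{eqBracket}
[H]_{p,q}=\sup_{m\ge0}\Bigl(\sum_{s=0}^m
\bigl(2^{s-m}H(2^s,2^m)^{1/p}\bigr)^q\Bigr)^{1/q}.
\end{equation}

\section{The main theorem and its proof}

\begin{theorem}\label{thMain}
Let $1<p<\infty$. For every approach family $\Omega$, every finite Borel
measure $\nu$ and every $f\in L^p_\mu$,
\begin{align}
\|\LL_\Omega(\PP f)\|_{L^p_\nu}&\le c\,[H]_{p,\min(p,p')}\|f\|_{L^p_\mu},
\label{eqStrong}\\
\|\LL_\Omega(\PP f)\|_{L^{p,\infty}_\nu}&\le c\,[H]_{p,p'}\|f\|_{L^p_\mu}.
\label{eqWeak}
\end{align}
Conversely, if $\|\LL_\Omega(\PP f)\|_{L^{p,\infty}_\nu}\le A\|f\|_{L^p_\mu}$
for all $f$, then
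\begin{equation}\label{eqNec}
H(\ell,L)\le cA^p(L/\ell)^p,\qquad 1\le\ell\le L,
\end{equation}
so the individual terms in {\rm(\ref{eqBracket})} are bounded. The constants
$c$ depend only on $p$ and $(X,d,\mu)$.
\end{theorem}

To recover (\ref{eqKK}), take $\nu=\mu$ and the domains (\ref{eqLogDomain})
with $\delta=p/\gamma$. The shadow of $B(y,r)\times(0,t]$ then lies in a ball
of radius $c(r+t(\log(2/t))^{p/\gamma})$, whence
\begin{equation}\label{eqProfileKK}
H(\ell,L)\le c\bigl(1+2^{-\gamma\ell}(\ell+L)^p\bigr).
\end{equation}
So $[H]_{p,q}<\infty$ for every $q>0$. Theorem \ref{thMain} needs much less
than this exponential decay in $\ell$. For example, the bound
\begin{equation}\label{eqKappa}
H(\ell,L)\le c\max\Bigl(1,\frac{L}{\ell(\log2\ell)^{\alpha}}\Bigr)^p,
\qquad\alpha\ge0,
\end{equation}
gives strong type when $\alpha>\max(1/p,1/p')$ and weak type when
$\alpha>1/p'$. By Theorem \ref{thSharp} below, neither range can be enlarged.

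Theorem \ref{thMain} also identifies the critical exponent of every family.
Let $p_0$ be the infimum of those $p>1$ for which $H(\ell,L)=O((L/\ell)^p)$
on $\ell\le L$. Then strong type holds for all $p>p_0$, because the terms of
(\ref{eqBracket}) decay geometrically in $m-s$, and weak type fails for
$1<p<p_0$.

Since $\PP1\asymp1$, the usual approximation by continuous functions turns
(\ref{eqWeak}) into a convergence theorem. If $\nu=\mu$, $[H]_{p,p'}<\infty$
and $f\in L^p_\mu$, then for almost every $x$ we have $\PP f/\PP1\to f(x)$
as $(y,t)\to(x,0)$ in $\Omega(x)$.

The proof of Theorem \ref{thMain} uses two known results.

\begin{lemma}\label{lmCubes}
There are finite Borel partitions $\DD_n$, $n\ge0$, of $X$ such that
$\DD_{n+1}$ refines $\DD_n$, and each $Q\in\DD_n$ satisfies
$B(z_Q,c2^{-n})\subset Q\subset B(z_Q,2^{-n})$ for some point $z_Q$.
\end{lemma}

These are the dyadic cubes of Christ, in the form given by Hyt\"onen and
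Kairema \cite[Theorem 2.2]{HK}. That theorem provides nested partitions,
indexed by $k\in\mathbb Z$, with inner radii $c_1\theta^k$ and outer radii
$C_1\theta^k$ for some $\theta<1$. As $\DD_n$ we take the partition with the
least $k$ for which $C_1\theta^k\le2^{-n}$.

\begin{lemma}[see \cite{CW}]\label{lmHL}
Let $Mf(x)$ be the supremum of the $\mu$-averages of $|f|$ over the balls
containing $x$. Then $\|Mf\|_{L^p_\mu}\le c\|f\|_{L^p_\mu}$ for $p>1$.
\end{lemma}

Let $\DD$ be the disjoint union of the $\DD_n$, so that every cube $Q$ has a
well defined generation $g(Q)$. Write $Q\preceq R$, and call $R$ an ancestor
of $Q$, if $Q\subset R$ and $g(Q)\ge g(R)$. For $Q\preceq R$ let
$\ell(Q,R)=g(Q)-g(R)+1$, and put
\[
T_\ell(R)=\{Q\preceq R:\ \ell(Q,R)\ge\ell\}.
\]
The boxes $W(Q)=Q\times(2^{-g(Q)-1},2^{-g(Q)}]$ partition $X\times(0,1]$.
For $v:\DD\to[0,\infty)$ set
\[
Sv(Q)=\sum_{R\succeq Q}v(R),\qquad v^*(x)=\sup_{Q\ni x}v(Q).
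\]
We call $v$ \emph{increasing} if $v(Q)\ge v(R)$ whenever $Q\preceq R$.

\begin{lemma}\label{lmKernel}
Let $f\in L^p_\mu$ and $u(Q)=\inf_QMf$. Then $u$ is increasing, $u^*\le Mf$,
and for $(y,t)\in W(Q)$
\begin{equation}\label{eqKernel}
\frac{c^{-1}}{g(Q)+1}\sum_{R\succeq Q}\frac1{\mu(R)}\int_R|f|\,d\mu
\le\PP|f|(y,t)\le\frac{c}{g(Q)+1}\,Su(Q).
\end{equation}
\end{lemma}

{\bf Proof.} The properties of $u$ are immediate. Let $n=g(Q)$, and let
$R_k\in\DD_k$, $0\le k\le n$, be the ancestors of $Q$. Then
$\log(2/t)\asymp n+1$, and
\[
c^{-1}\sum_{k=0}^n\frac{\chi_{R_k}(z)}{\mu(R_k)}\le\frac1{(d(y,z)+t)^\gamma}
\le c\sum_{k=0}^n2^{k\gamma}\chi_{\{d(y,z)\le2^{-k}\}},
\]
as one sees from the last nonzero term of each sum. Both $R_k$ and
$\{z:d(y,z)\le2^{-k}\}$ lie in $B(z_{R_k},2a_d2^{-k})$, so
\begin{equation}\label{eqAverage}
2^{k\gamma}\int_{d(y,z)\le2^{-k}}|f(z)|\,d\mu(z)\le c\,u(R_k).
\end{equation}
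Integration against $|f|$ gives (\ref{eqKernel}). \qed

Next we linearize the supremum. A finitely supported measure $\sigma$ on
$\DD$ is called \emph{admissible} if
\[
\sigma(E)\le\nu\Bigl(\Omega^{-1}\Bigl(\bigcup_{Q\in E}W(Q)\Bigr)\Bigr)
\qquad\text{for all }E\subset\DD .
\]
If $r=2^{-g(R)}$, the boxes of the cubes in $T_\ell(R)$ lie in
$B(z_R,r)\times(0,2^{1-\ell}r]$. Hence an admissible $\sigma$ satisfies
\begin{equation}\label{eqAdmissible}
\sigma(T_\ell(R))\le cH(\ell,L)\mu(R)\qquad\text{when }g(R)\le L.
\end{equation}

\begin{lemma}\label{lmLinear}
Let $V:\DD\to[0,\infty)$, and let $\widetilde V=V(Q)$ on $W(Q)$. There are
admissible measures $\sigma_N$ such that
$\sigma_N\{V>\lambda\}\uparrow\nu\{\LL_\Omega\widetilde V>\lambda\}$ for
every $\lambda>0$.
\end{lemma}

{\bf Proof.} For each $Q$ choose a Borel set $Y_Q$ which contains
$\Omega^{-1}(W(Q))$ and has the same outer measure. Any Borel set containing
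this shadow contains $Y_Q$ up to a null set. Therefore, for each
$E\subset\DD$, the set $\bigcup_{Q\in E}Y_Q$ has the same outer measure as
the shadow of $\bigcup_{Q\in E}W(Q)$. List the cubes of generation at most
$N$ as $Q_1,Q_2,\dots$ with $V(Q_1)\ge V(Q_2)\ge\dots$, and put
$\sigma_N(Q_i)=\nu(Y_{Q_i}\setminus\bigcup_{j<i}Y_{Q_j})$. This measure is
admissible, and $\sigma_N\{V>\lambda\}$ is the measure of the union of those
$Y_Q$ for which $g(Q)\le N$ and $V(Q)>\lambda$. \qed

A \emph{layer} is a union of finitely many consecutive generations.
Functions and measures on a layer are extended by zero to $\DD$. The next
lemma is the source of the exponent $p'$.

\begin{lemma}[main]\label{lmMain}
Let $\sigma$ be a measure on a layer $\EE$, and let $b=(b_s)_{s\ge0}$ be a
nonnegative sequence such that
\begin{equation}\label{eqHyp}
\sigma(T_{2^s}(R))\le(2^{-s}b_s)^p\mu(R),\qquad R\in\EE,\ s\ge0 .
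\end{equation}
Then $\|Sv\|_{L^{p,\infty}_\sigma}\le c\|b\|_{\ell^{p'}}\|v^*\|_{L^p_\mu}$
for all $v:\EE\to[0,\infty)$, with $c$ depending only on $p$.
\end{lemma}

{\bf Proof.} After multiplying $\sigma$ by a constant we may assume that
$\|b\|_{\ell^{p'}}=1$. For $i\in\mathbb Z$ let $\mathcal F_i$ be the set of
$\preceq$-maximal cubes with $v>2^i$. They are disjoint, their union is
$O_i=\{v^*>2^i\}$, and
\begin{equation}\label{eqLevels}
\sum_i2^{ip}\mu(O_i)\le c\|v^*\|_{L^p_\mu}^p .
\end{equation}
Put $\ell_i(Q)=\ell(Q,F)$ if $Q\preceq F\in\mathcal F_i$, and $\ell_i(Q)=0$
if there is no such $F$. At most $\ell_i(Q)$ ancestors of $Q$ have $v>2^i$.
Also $v\le\sum_i2^i\chi_{\{v>2^i\}}$, and every integer $\ell\ge0$ is at
most the sum of those $2^s$, $s\ge0$, that do not exceed it. Hence
\begin{equation}\label{eqDouble}
Sv\le\sum_i2^i\ell_i\le\sum_{i\in\mathbb Z}\sum_{s\ge0}2^{i+s}\chi_{E_{i,s}},
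\qquad E_{i,s}=\bigcup_{F\in\mathcal F_i}T_{2^s}(F).
\end{equation}
By (\ref{eqHyp}), $\sigma(E_{i,s})\le2^{-sp}b_s^p\,\mu(O_i)$.

Introduce the thresholds
\[
\eta_s=2^{-s}\sum_{k\ge0}2^{-|s-k|/2}\,b_k^{p'} .
\]
They satisfy
\begin{equation}\label{eqEta}
\sum_{s\ge0}2^s\eta_s\le6,\qquad \eta_{s+1}\le2^{-1/2}\eta_s,\qquad
2^{s(1-p)}b_s^p\le\eta_s^{p-1},
\end{equation}
the last because $p'(p-1)=p$. Fix $\lambda>0$. The terms of (\ref{eqDouble})
with $2^i\le\lambda\eta_s$ add up to at most
$\sum_s2^{s+1}\lambda\eta_s\le12\lambda$ at every cube. We apply
Chebyshev's inequality in $L^1_\sigma$ to the remaining terms and use
(\ref{eqEta}):
\begin{align*}
\lambda\,\sigma\{Sv>13\lambda\}
&\le\sum_i2^i\mu(O_i)\sum_{s:\ \eta_s<2^i/\lambda}2^{s(1-p)}b_s^p\\
&\le\sum_i2^i\mu(O_i)\sum_{s:\ \eta_s<2^i/\lambda}\eta_s^{p-1}
\le c\lambda^{1-p}\sum_i2^{ip}\mu(O_i).
\end{align*}
It remains to apply (\ref{eqLevels}). \qed

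The passage to strong type adapts Maz'ya's truncation method \cite{Ma}. Its
form, weak type plus a testing condition, is modelled on Sawyer's two weight
theorem \cite{Saw}.

\begin{lemma}\label{lmTrunc}
Let $\sigma$ be a measure on a layer $\EE$. Suppose that
$\|Sv\|_{L^{p,\infty}_\sigma}\le A_1\|v^*\|_{L^p_\mu}$ for all
$v:\EE\to[0,\infty)$, and that
\begin{equation}\label{eqTest}
\sum_{Q\preceq R}\ell(Q,R)^p\sigma(Q)\le A_2^p\,\mu(R),\qquad R\in\EE .
\end{equation}
Then $\|Sv\|_{L^p_\sigma}\le c(A_1+A_2)\|v^*\|_{L^p_\mu}$ for all such $v$.
In particular, {\rm(\ref{eqHyp})} implies
$\|Sv\|_{L^p_\sigma}\le c\|b\|_{\ell^{\min(p,p')}}\|v^*\|_{L^p_\mu}$.
The constants depend only on $p$.
\end{lemma}

{\bf Proof.} All cubes in this proof belong to $\EE$. Replacing $v(Q)$ by
$\max_{R\succeq Q}v(R)$ does not change $v^*$, so we may assume that $v$ is
increasing on $\EE$. Put
\[
G(Q)=\max_{R\succeq Q}v(R)\,\ell(Q,R).
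\]
In the notation of the previous proof, $G\le\sup_i2^{i+1}\ell_i$. So
(\ref{eqTest}) and (\ref{eqLevels}) give
\begin{equation}\label{eqG}
\|G\|_{L^p_\sigma}^p\le\sum_i2^{(i+1)p}A_2^p\,\mu(O_i)
\le cA_2^p\|v^*\|_{L^p_\mu}^p .
\end{equation}

Let $S'v=Sv-v$ be the sum over strict ancestors, and let
$Z_k=\{R:2^k<S'v(R)\le2^{k+1}\}$, $k\in\mathbb Z$. Since $S'v$ is increasing,
the sets $Z_k$ meet the chain of cubes containing a given point in disjoint
segments. For $R\in Z_k$ let $\widehat R$ be the highest ancestor of $R$ in
$Z_k$. Define $v_k(R)=v(R)-v(\widehat R)$ on $Z_k$ and $v_k=0$ elsewhere.
Then $v_k^*(x)$ is the increment of $v$ over the $k$th segment of the chain
of $x$. Consequently $\sum_kv_k^*\le v^*$, and
\begin{equation}\label{eqIncrements}
\sum_k\|v_k^*\|_{L^p_\mu}^p\le\|v^*\|_{L^p_\mu}^p .
\end{equation}

Suppose that $Sv(Q)>2^{k+1}$ and $G(Q)\le2^{k-2}$. Every ancestor of $Q$ has
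$v\le2^{k-2}$. So the sum of $v$ over the ancestors with $S'v\le2^k$ is at
most $2^k+2^{k-2}$. The sum over the ancestors with $S'v\le2^{k+1}$ exceeds
$2^{k+1}$, since it equals either $Sv(Q)$ or the value of $S'v$ at the next
ancestor. Thus the sum of $v$ over the ancestors in $Z_k$ exceeds
$3\cdot2^{k-2}$. These ancestors share one cube $\widehat R$, and there are
at most $\ell(Q,\widehat R)$ of them. Therefore
\[
Sv_k(Q)>3\cdot2^{k-2}-G(Q)\ge2^{k-1}.
\]
The weak type hypothesis now yields
\[
\sigma\{Sv>2^{k+1}\}\le\sigma\{G>2^{k-2}\}
+A_1^p\,2^{-(k-1)p}\|v_k^*\|_{L^p_\mu}^p .
\]
Multiply by $2^{kp}$, sum over $k$, and use (\ref{eqG}) and
(\ref{eqIncrements}). This proves the first assertion.

Under (\ref{eqHyp}) we may take $A_1=c\|b\|_{\ell^{p'}}$ by Lemma
\ref{lmMain}. We may take $A_2=2\|b\|_{\ell^p}$, because the left side of
(\ref{eqTest}) is at most $\sum_s2^{(s+1)p}\sigma(T_{2^s}(R))$. \qed

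It remains to handle the normalizing factor. We cut the generations into
blocks on which it is nearly constant, and charge each block with the
increment of the maximal function across it. This is a variant of the
splitting of level sets by scale used in \cite{Kr,KK}.

Fix integers $n_{-1}=n_0=0$ and $1=n_1<n_2<\cdots$. For $m\ge0$ put
$\Lambda_m=n_{m+1}-n_m$ and
$\EE_m=\{R:n_{m-1}\le g(R)<n_{m+1}\}$. The $m$th \emph{block} consists of the
cubes with $n_m\le g(Q)<n_{m+1}$. For $Q$ in this block let $Q^\flat$ be its
ancestor of generation $n_{m-1}$. For an increasing $u\ge0$ put
\begin{equation}\label{eqV}
Vu(Q)=u(Q^\flat)+\frac1{\Lambda_m}\sum_{Q\preceq R\preceq Q^\flat}
\bigl(u(R)-u(Q^\flat)\bigr).
\end{equation}

\begin{lemma}\label{lmBlocks}
Let $\sigma$ be a measure on $\DD$ such that
\[
\sigma(T_{2^s}(R))\le(2^{-s}\Lambda_mb_{m,s})^p\mu(R)
\quad\text{for }R\in\EE_m,\ 1\le2^s\le n_{m+1}-n_{m-1}.
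\]
Let $\beta_q=\sup_m\|(b_{m,s})_s\|_{\ell^q}$, with $s$ in this range. Then
for every increasing $u\ge0$
\[
\|Vu\|_{L^{p,\infty}_\sigma}\le c\beta_{p'}\|u^*\|_{L^p_\mu},\qquad
\|Vu\|_{L^p_\sigma}\le c\beta_{\min(p,p')}\|u^*\|_{L^p_\mu}.
\]
\end{lemma}

{\bf Proof.} Choosing $s$ with $2^s\le\Lambda_m<2^{s+1}$, we get
\begin{equation}\label{eqCarleson}
\sigma(T_{\Lambda_m}(R))\le(2\beta_\infty)^p\mu(R),\qquad R\in\DD_{n_m}.
\end{equation}
For such $R$ the relation $Q^\flat\preceq R$ implies
$Q\in T_{\Lambda_m}(R)$. Indeed, for $m\ge1$ it forces $g(Q)\ge n_{m+1}$,
and for $m=0$ we have $\Lambda_0=1$. Sum (\ref{eqCarleson}) over the maximal
cubes among those of generations $n_0,n_1,\dots$ with $u>\lambda$. The
result is
\[
\sigma\{Q:u(Q^\flat)>\lambda\}\le(2\beta_\infty)^p\mu\{u^*>\lambda\},
\]
which gives both estimates for the first term of (\ref{eqV}).

For $R\in\EE_m$ let $v_m(R)$ be $u(R)$ minus the value of $u$ at the ancestor
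of $R$ of generation $n_{m-1}$. On the $m$th block the second term of
(\ref{eqV}) equals $\Lambda_m^{-1}Sv_m$. The restriction of $\sigma$ to this
block satisfies (\ref{eqHyp}) on $\EE_m$, with $b_s=\Lambda_mb_{m,s}$ for
$2^s\le n_{m+1}-n_{m-1}$ and $b_s=0$ otherwise. The layers $\EE_m$ with $m$
of one parity are disjoint. Hence $\sum_mv_m^*\le2u^*$ and
\[
\sum_m\|v_m^*\|_{L^p_\mu}^p\le2^p\|u^*\|_{L^p_\mu}^p .
\]
Apply Lemma \ref{lmMain} or Lemma \ref{lmTrunc} on each block and add the
$p$th powers. \qed

{\bf Proof of Theorem \ref{thMain}.} Take $n_m=2^m-1$ for $m\ge0$. Then
$\Lambda_m=2^m\le g(Q)+1$ on the $m$th block. With $u$ from Lemma
\ref{lmKernel} we obtain
\[
|\PP f|\le\frac{c\,Su(Q)}{g(Q)+1}\le c\,Vu(Q)\qquad\text{on }W(Q).
\]
The range of $s$ in Lemma \ref{lmBlocks} is now $0\le s\le m$. By
(\ref{eqAdmissible}), every admissible $\sigma$ satisfies the hypothesis of
that lemma with $b_{m,s}=c2^{s-m}H(2^s,2^{m+1})^{1/p}$, so that
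$\beta_q\le c[H]_{p,q}$. Lemmas \ref{lmBlocks}, \ref{lmLinear} and
\ref{lmHL} give (\ref{eqStrong}) and (\ref{eqWeak}).

To prove (\ref{eqNec}), let $2^{-L}\le r\le1$ and $f=\chi_{B(y,2a_dr)}$.
Suppose that $y'\in B(y,r)$ and $t\le2^{1-\ell}r$. Then $f=1$ on $B(y',r)$,
and
\[
(d(y',z)+t)^{-\gamma}\ge c\sum_{k\ge0:\ 2^{-k}r\ge t}
(2^{-k}r)^{-\gamma}\chi_{B(y',2^{-k}r)}(z).
\]
It follows that
\[
\PP f(y',t)\ge c\,\frac{\log(2r/t)}{\log(2r/t)+L}\ge c\,\frac{\ell}{2L}.
\]
So $\LL_\Omega(\PP f)\ge c\ell/L$ on the shadow of
$B(y,r)\times(0,2^{1-\ell}r]$, and this shadow has measure at most
$cA^p(L/\ell)^pr^\gamma$. \qed

\section{Sharpness, generalizations and examples}

\subsection{Sharpness of Theorem \ref{thMain}.}\label{secSharp}

Let $X=\TT=\mathbb R/\mathbb Z$, and let $\mu=\nu$ be Lebesgue measure. A set
$\omega\subset\TT\times(0,1]$ generates the rotation invariant family
\[
\Omega(x)=\{(x-z,t):(z,t)\in\omega\}.
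\]
Let $\omega^t$ be the projection of $\omega\cap(\TT\times(0,t])$ onto $\TT$.
The shadow of $B(y,r)\times(0,t]$ is $B(y,r)+\omega^t$. Its measure is at most
$3Nr$ if $\omega^t$ is covered by $N$ arcs of length $r$.

A \emph{regular majorant} is a function $\Phi(\ell,L)\ge1$ of $\ell,L\ge1$
that is nonincreasing in $\ell$, nondecreasing in $L$, and satisfies
$\Phi(\ell,L)\le D\,\Phi(2\ell,L)$ for some constant $D$.

\begin{theorem}\label{thSharp}
Let $1<p<\infty$ and let $\Phi$ be a regular majorant.

{\rm1)} If $[\Phi]_{p,p}=\infty$, there is a set $\omega$ with $H\le c\Phi$
for which $\LL_\Omega\PP$ is unbounded in $L^p(\TT)$.

{\rm2)} If $[\Phi]_{p,p'}=\infty$, there are a set $\omega$ with $H\le c\Phi$
and a nonnegative $f\in L^p(\TT)$ such that for every $x\in\TT$
\[
\limsup_{\Omega(x)\ni(y,t)\to(x,0)}\PP f(y,t)=\infty .
\]

Consequently, the bound $H\le c\Phi$ guarantees strong type $(p,p)$ if and
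only if $[\Phi]_{p,\min(p,p')}<\infty$. It guarantees weak type $(p,p)$, or
almost everywhere convergence for all $f\in L^p$, if and only if
$[\Phi]_{p,p'}<\infty$.
\end{theorem}

{\bf Proof.} Write $L=2^m$, and let $\kappa_m(q)$ be the $\ell^q$ norm of the
row $(2^{s-m}\Phi(2^s,L)^{1/p})_{s=0}^m$. We may replace $\Phi$ by the regular
majorant $\min(\Phi,L^{2p})$. Indeed, each row either is unchanged or acquires
an entry at least $2^m$, so $\kappa_m(q)$ remains unbounded. We use only
large $m$, for which $\Phi(\ell,L)\le L^{2p}\le2^L$.

Call a finite set $\omega_L\subset[0,2^{-L}]\times[2^{-3L},2^{-L}]$ a
\emph{piece} if, for all $\ell\ge1$ and $0<r\le1$, the set
$\omega_L^{2^{1-\ell}r}$ is covered by at most $c\Phi(\ell,L)$ arcs of length
$r$. Here $c$ must not depend on $L$.

A union $\omega$ of pieces $\omega_{L_k}$ with $L_{k+1}\ge4L_k$ satisfies
$H\le c\Phi$. To see this, let $r\ge2^{-L'}$. The pieces with $2^{-L_k}\le r$
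project into $[0,r]$. Those with $2^{-3L_k}>r$ have no points of height at
most $r$. At most one piece remains, and for it $L_k<L'$. Hence
$H(\ell,L')\le3(1+c\Phi(\ell,L'))$.

We shall also use the following bound. If $t\ge2^{-3L}$ and $y$ belongs to an
arc $I$ of length $2^{2^s}t$, then
\begin{equation}\label{eqArc}
\PP\chi_I(y,t)\ge\frac1{3L+1}\int_0^{|I|/2}\frac{d\rho}{\rho+t}\ge c2^{s-m}.
\end{equation}

1) We use rows of equidistant points, as was done for another purpose in
\cite{SS}. Put $N_s=\lfloor\Phi(2^s,L)\rfloor$ and
\begin{equation}\label{eqComb}
\omega_L=\{(i2^{-2L},\,2^{-2L-2^s}):\ 0\le s\le m,\ 0\le i<N_s\}.
\end{equation}
We check that this is a piece. If $r\le2^{-2L+\ell/2}$, a row of height at
most $2^{1-\ell}r$ has $2^s\ge\ell/2-1$, and so $\ell\le2^{s+2}$. Such a row
contains at most $D^2\Phi(\ell,L)$ points, and the projections of the rows
are nested. If $r>2^{-2L+\ell/2}$, the whole projection is covered by at most
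$1+2^{-\ell/2}\Phi(1,L)$ arcs of length $r$. This is at most $c\Phi(\ell,L)$,
since $\Phi(1,L)\le D\ell^{\log D}\Phi(\ell,L)$.

Let $I=[0,2^{-2L})$. For $x\in[0,N_s2^{-2L})$ there is $i<N_s$ with
$x-i2^{-2L}\in I$. If $\omega\supset\omega_L$, then (\ref{eqArc}) gives
$\LL_\Omega(\PP\chi_I)\ge c2^{s-m}$ on a set of measure $N_s|I|$, for each
$s\le m$. Thus
\[
\|\LL_\Omega(\PP\chi_I)\|_p^p\ge c\sum_{s=0}^m2^{(s-m)p}N_s|I|
\ge c\,\kappa_m(p)^p\|\chi_I\|_p^p .
\]
It suffices to take a union of pieces along which $\kappa_m(p)\to\infty$.

2) Fix $s_0$ with $2^{s_0}\ge1+\log D$, and let $m\ge s_0$. Put
$e_s=\lfloor\log\Phi(2^s,L)\rfloor$ for $s\le m$, and $e_{m+1}=0$. Then
$0\le e_s-e_{s+1}\le2^s$ for $s_0\le s\le m$. So there is a set of integers
$\Delta\subset[2^{s_0},2L)$ with exactly $e_s$ elements in $[2^s,2L)$ for each
of these $s$. Define
\[
t=2^{-3L},\qquad
E=\Bigl\{t\sum_{j\in\Delta}\varepsilon_j2^j:\ \varepsilon_j\in\{0,1\}\Bigr\},
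\qquad\omega_L=E\times\{t\}.
\]
To check that this is a piece we need only consider $r\ge2^{\ell-1}t$. If
$\ell<2^{s_0+1}$, then $E$ has $2^{e_{s_0}}\le D\Phi(\ell,L)$ points.
Otherwise $2^{s+1}\le\ell<2^{s+2}$ for some $s\ge s_0$. Fixing the
$\varepsilon_j$ with $j\ge2^s$ confines a point of $E$ to an arc of length
$2^{2^s}t\le r$. So $2^{e_s}\le D^2\Phi(\ell,L)$ arcs suffice when $s\le m$,
and one arc suffices when $s>m$.

For $s_0\le s\le m$ let $G_s$ be the set of $y\in[0,1)$ whose binary digit of
weight $2^jt$ vanishes for every $j\in\Delta$ with $j\ge2^s$. These sets
increase with $s$, $|G_s|=2^{-e_s}$, and $G_s$ is a union of arcs of length
$2^{2^s}t$. For every $x$, erasing its digits in the positions $\Delta$ gives
a point $x-z\in G_{s_0}$ with $z\in E$. By (\ref{eqArc}), this one point
satisfies
\begin{equation}\label{eqAllScales}
\PP\chi_{G_s}(x-z,t)\ge c2^{s-m}\qquad\text{for all }s_0\le s\le m .
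\end{equation}

For each value taken by $e_s$, $s_0\le s\le m$, keep the largest index $s$
giving this value, and let $J$ be the set of the indices kept. Then
\[
\sum_{s\in J}(2^{s-m}2^{e_s/p})^{p'}\ge c\,\kappa_m(p')^{p'}.
\]
Indeed, the discarded terms with $s\ge s_0$ form geometric progressions, and
the terms with $s<s_0$ are bounded by a constant times the term with $s=s_0$.
By duality there are $\xi_s\ge0$ with $\sum_J\xi_s^p=1$ and
$\sum_J\xi_s2^{s-m}2^{e_s/p}\ge c\kappa_m(p')$. Put
\[
f_L=\sum_{s\in J}\xi_s2^{e_s/p}\chi_{G_s}.
\]
By (\ref{eqAllScales}), $\max_{z\in E}\PP f_L(x-z,t)\ge c\kappa_m(p')$ for
every $x$.

For $y\in G_m$ let $e(y)=\max\{e_s:s\in J,\ y\in G_s\}$. The numbers $e_s$,
$s\in J$, are distinct integers, so H\"older's inequality gives
\[
f_L(y)^p\le c\,2^{e(y)/2}\sum_{s\in J}\xi_s^p\,2^{e_s/2}\chi_{G_s}(y).
\]
Moreover $\int_{G_s}2^{e(y)/2}dy\le\sum_{j\ge e_s}2^{j/2}2^{-j}\le c2^{-e_s/2}$.
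Hence $\|f_L\|_p\le c$. Now choose $L_k=2^{m_k}$ with $L_{k+1}\ge4L_k$ and
$\kappa_{m_k}(p')\ge4^k$. The set $\omega=\bigcup_k\omega_{L_k}$ and the
function $f=\sum_k2^{-k}f_{L_k}$ have the required properties.

The last assertion of the theorem follows from 1), 2) and Theorem
\ref{thMain}. \qed

\subsection{Testing form of Theorem \ref{thMain}.}

Theorem \ref{thSharp} shows that the conditions of Theorem \ref{thMain} are
exact for the class of families with a given majorant. They need not be
necessary for one particular family (see Example 3 below). For a single
family, the gap between weak and strong type is described by the following
analogue of Sawyer's theorem \cite{Saw}. We return to general $X$ and $\nu$.

\begin{theorem}\label{thTesting}
Let $1<p<\infty$. The operator $\LL_\Omega\PP$ is bounded from $L^p_\mu$ to
$L^p_\nu$ if and only if it is bounded from $L^p_\mu$ to $L^{p,\infty}_\nu$
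and $\|\LL_\Omega(\PP\chi_B)\|_{L^p_\nu}^p\le c\mu(B)$ for all balls $B$.
\end{theorem}

{\bf Proof.} Only sufficiency needs proof. Let $\sigma$ be admissible and
$n_m=2^m-1$. The lower bound in (\ref{eqKernel}), applied to the indicator of
$B(z_R,2^{-g(R)})$, gives
\[
\sum_{Q\preceq R}\Bigl(\frac{\ell(Q,R)}{g(Q)+1}\Bigr)^p\sigma(Q)\le c\mu(R).
\]
If $R\in\DD_{n_m}$, the ratio is at least $1/2$ on $T_{2^m}(R)$. So
(\ref{eqCarleson}) holds with a constant in place of $\beta_\infty$. The
restriction of $\sigma$ to the $m$th block satisfies (\ref{eqTest}) with
$A_2=c2^m$.

Next let $v:\EE_m\to[0,\infty)$. The average of $v^*$ over $R$ is at least
$v(R)$, so (\ref{eqKernel}) gives $\PP v^*\ge c2^{-m}Sv(Q)$ on $W(Q)$ for $Q$
in the $m$th block. Thus the same restriction satisfies the other hypothesis
of Lemma \ref{lmTrunc}, with $A_1=c2^m$.

The proof of the strong estimate in Lemma \ref{lmBlocks} uses only
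(\ref{eqCarleson}) and the conclusion of Lemma \ref{lmTrunc} on each block.
Hence $\|Vu\|_{L^p_\sigma}\le c\|u^*\|_{L^p_\mu}$ uniformly in $\sigma$. Since
$|\PP f|\le cVu(Q)$ on $W(Q)$, Lemmas \ref{lmLinear} and \ref{lmHL} finish
the proof. \qed

\subsection{Analogue of Theorem \ref{thMain} for approximate identities.}

Let $\Lambda:(0,1]\to[1,\infty)$ satisfy
$|\Lambda(t)-\Lambda(r)|\le c_0|\log(t/r)|$. Let $\varphi_t\ge0$ be
nonincreasing functions on $[0,1]$ with
\[
\int_0^1\varphi_t(\rho)\rho^{\gamma-1}d\rho\le c_0,\qquad
\varphi_t(\rho)\le\frac{c_0}{\Lambda(t)(\rho+t)^\gamma},
\]
and put $\mathcal Kf(y,t)=\int_X\varphi_t(d(y,z))f(z)\,d\mu(z)$. The Poisson
kernel corresponds to $\Lambda=1$, and $\PP$ to $\Lambda(t)=\log(2/t)$.

\begin{theorem}\label{thGeneral}
Let $1<p<\infty$. Suppose that for some nonnegative $b\in\ell^{\min(p,p')}$
and all $y\in X$, $0<r\le1$, $s=0,1,\dots$,
\[
\nu\bigl(\Omega^{-1}(B(y,r)\times(0,2^{1-2^s}r])\bigr)
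\le cr^\gamma\bigl(1+2^{-s}b_s\Lambda(r)\bigr)^p .
\]
Then $\|\LL_\Omega(\mathcal Kf)\|_{L^p_\nu}\le c\|f\|_{L^p_\mu}$. In
particular, this holds for $\nu=\mu$ and the domains
$d(x,y)<at\Lambda(t)^{p/\gamma}$.
\end{theorem}

For $\Lambda=1$ the hypothesis is the condition of Nagel and Stein. On the
circle, Safaryan's theorem \cite{Sa} gives weak type $(p,p)$ for the domains
$d(x,y)<at\Lambda(t)^p$. For the present class of kernels, Theorem
\ref{thGeneral} replaces it by strong type.

\medskip
{\bf Proof.} Let $n_1=1$ and
$n_{m+1}=n_m+\lceil\Lambda(2^{-n_m})/(2c_0)\rceil$ for $m\ge1$. If
$2^{-n_{m+1}}\le t\le2^{-n_m}$, then
\[
|\Lambda(t)-\Lambda(2^{-n_m})|\le\tfrac12\Lambda(2^{-n_m})+c_0 .
\]
Since $\Lambda\ge1$, this gives $\Lambda(t)\asymp\Lambda_m$ for these $t$, with
constants depending on $c_0$ and $\Lambda(1)$. In particular
$\Lambda_{m+1}\asymp\Lambda_m$.

Let $(y,t)\in W(Q)$ and $n=g(Q)$. Put $w_k=2^{-k\gamma}\varphi_t(2^{-k-1})$
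for $k<n$ and $w_n=2^{-n\gamma}\varphi_t(0)$. The two assumptions on
$\varphi_t$ give $\sum_kw_k\le c$ and $w_k\le c/\Lambda(t)$. By
(\ref{eqAverage}),
\[
|\mathcal Kf(y,t)|\le c\sum_{k=0}^nw_ku(R_k)
\le cu(Q^\flat)+\frac c{\Lambda(t)}\sum_{k=0}^n\bigl(u(R_k)-u(Q^\flat)\bigr)_+
\le cVu(Q).
\]
Admissible measures satisfy the hypothesis of Lemma \ref{lmBlocks} with
$b_{m,s}=c(2^s/\Lambda_m+b_s)$. In the range of that lemma $2^s\le c\Lambda_m$,
so $\beta_{\min(p,p')}<\infty$. Lemmas \ref{lmBlocks}, \ref{lmLinear} and
\ref{lmHL} give the inequality.

For the last assertion, let $t\le2^{1-\ell}r$. Then
$\Lambda(t)\le\Lambda(r)(1+c_0\log(r/t))$, and therefore
$t\Lambda(t)^{p/\gamma}\le c2^{-\ell/2}r\Lambda(r)^{p/\gamma}$. So the
hypothesis holds with $b_s=2^s2^{-\gamma2^s/(2p)}$. \qed

\subsection{Examples of approach regions.}

We use the notation of Section \ref{secSharp} and write
$\tau(t)=t(\log(2/t))^p$.

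\medskip
{\bf Example 1: arbitrary tangency.} Let $0<z_{k+1}\le t_k<z_k\le1/2$ and
$z_k\to0$. Put
\[
\omega=\bigcup_k\{(z,t):\ t_k\le t\le1,\ d(z,z_k)<a\tau(t)\}.
\]
This set contains the whole domain $d(z,0)<a\tau(t)$ of (\ref{eqKK}). It also
contains the points $(z_k,t_k)$, where $t_k$ may be as small as we please in
terms of $z_k$. Among the $k$ with $t_k\le t$, all but the first have
$z_k\le t$. So $\omega^t$ is covered by two arcs of length $c\tau(t)$. Hence
(\ref{eqProfileKK}) holds, and with it the strong type inequality.

More generally, call $\omega$ \emph{saturated} if
$\omega^t+B(0,c\tau(t))\subset\omega^{2t}$ for some $c>0$ and all $t\le1/2$.
This is an analogue of the hypothesis in \cite{RS}. For saturated sets, weak
type $(p,p)$, strong type $(p,p)$ and the bound $|\omega^t|\le c\tau(t)$ are
equivalent. Indeed, weak type implies the bound, by (\ref{eqNec}) with
$\ell=1$. The bound and saturation imply that $\tau(t)$-separated subsets of
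$\omega^t$ have bounded cardinality. This gives (\ref{eqProfileKK}), hence
strong type.

\medskip
{\bf Example 2: beyond saturated sets.} Let $\omega$ be a union of the pieces
(\ref{eqComb}), with $L_{k+1}\ge4L_k$, built from the majorant in
(\ref{eqKappa}) with $\alpha=1$. It has strong type by Theorem \ref{thMain}.
Consider the row $s=\lfloor m/2\rfloor$, of height $t$. For large $m$ its
points are more than $\tau(t)$ apart, and their number tends to infinity with
$m$. By Example 1, $\omega$ is not contained in any saturated set of weak type
$(p,p)$.

\medskip
{\bf Example 3: weak type without strong type.} Take the same construction
with $\Phi=\max(1,L/\ell)^p$, for any $p\in(1,\infty)$. Here
$\kappa_m(p)=(m+1)^{1/p}$, so strong type fails by the proof of Theorem
\ref{thSharp}. We show that weak type holds. Put
\[
U_n(y)=\max_{0\le j\le n}2^j\int_{d(y,z)\le2^{-j}}|f(z)|\,dz,\qquad
h_k=U_{3L_k}-U_{L_k}.
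\]
Then $\sum_kh_k\le cMf$. Let $L=L_k=2^m$ and $y=x-i2^{-2L}$ with $i<N_s$.
Splitting the integral at the distance $2^{-2L}$ from $y$ gives
\[
|\PP f(y,2^{-2L-2^s})|\le c\,\PP|f|(y,2^{-2L})+c\,2^{s-m}U_{3L}(y).
\]
We have $d(x,y)<\tau(2^{-2L})$, $U_L(y)\le cMf(x)$ and
$2^{s-m}\le(i+1)^{-1/p}$. Therefore, with $a=1$ in (\ref{eqLogDomain}),
\[
\LL_\Omega(\PP f)(x)\le c\LL_p(\PP|f|)(x)+cMf(x)
+c\sup_{k,\ i\ge0}\frac{h_k(x-i2^{-2L_k})}{(i+1)^{1/p}} .
\]
The first two terms are bounded in $L^p$. The supremum exceeds $\lambda$ on a
set of measure at most
\[
\sum_k\sum_{i\ge0}|\{h_k^p>(i+1)\lambda^p\}|
\le\lambda^{-p}\sum_k\|h_k\|_p^p\le c\lambda^{-p}\|f\|_p^p .
\]
So the improvement from weak to strong type, obtained in \cite{KK} for
logarithmic domains, is not valid for all approach regions, and the testing
condition in Theorem \ref{thTesting} cannot be dropped.

\end{document}
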